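\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newenvironment{pf}[1][Proof.]{\noindent\textbf{#1 }}{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hdelta}{\widehat{\delta}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Tight-Span Theorem for Diversities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant and Tupper proved that the tight span of a diversity is its injective envelope, and that a diversity is injective exactly when it is hyperconvex. We give a short, self-contained proof of these results. It rests on the observation that the non-expansive maps into a tight span are the minimal solutions of a system of inequalities. To extend a partially defined map, one assigns the value $\infty$ wherever the map is undefined and passes to a minimal solution.
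\end{abstract}

\begin{keyword}
Diversity; Tight span; Injective envelope; Hyperconvexity; Non-expansive map
\end{keyword}

\end{frontmatter}

\section{Introduction}

Two classical theorems describe the injective metric spaces. Aronszajn and Panitchpakdi \cite{AP} identified them with the hyperconvex spaces, and Isbell \cite{Isbell} showed that every metric space lies in a smallest one, rediscovered by Dress \cite{Dress} as the \emph{tight span}. Bryant and Tupper \cite{BT} carried both theorems over to diversities, which measure finite sets in the way that metrics measure pairs. The purpose of this paper is to give a simpler proof of their result.

Write $\Pf(X)$ for the collection of finite subsets of a set $X$. A \emph{diversity} $(X,\delta)$ consists of a set $X$ and a function $\delta\colon\Pf(X)\to[0,\infty)$ such that, for $A,B,C\in\Pf(X)$,
\begin{enumerate}
\item[(D1)] $\delta(A)=0$ exactly when $|A|\le 1$;
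\item[(D2)] $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\neq\emptyset$.
\end{enumerate}
Its tight span $T_X$ is the set of pointwise minimal functions $f$ on $\Pf(X)$ with
\begin{equation}\label{eq:intro1}
\delta(A_1\cup\dots\cup A_n)\le f(A_1)+\dots+f(A_n)
\end{equation}
for all $A_1,\dots,A_n$. It comes with an explicit function $\delta_T$ on $\Pf(T_X)$ and a canonical map $\kappa\colon X\to T_X$. The main theorem of \cite{BT} is that this construction gives the injective envelope. We prove all of its parts, for arbitrary diversities:
\begin{enumerate}
\item $(T_X,\delta_T)$ is a diversity and $\kappa$ is an embedding (Theorem~\ref{thm:diversity} below; \cite[Theorems 2.7 and 2.8]{BT}).
\item $(T_X,\delta_T)$ is injective and hyperconvex (Theorem~\ref{thm:injective} and Corollary~\ref{cor:equiv}; \cite[Theorem 3.6]{BT}).
\item A diversity is hyperconvex if and only if it is injective, if and only if it is isomorphic to its tight span (Corollary~\ref{cor:equiv}; \cite[Theorem 3.3 and Corollary 3.9]{BT}).
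\item The embedding $\kappa$ is essential, every embedding of $(X,\delta)$ in an injective diversity extends to an embedding of the tight span, and $\delta_T$ is the least diversity on $T_X$ with the prescribed values on the sets $\kappa(A)\cup\{f\}$ (Theorem~\ref{thm:envelope}; \cite[Theorem 2.8, Lemma 3.7 and Theorem 3.8]{BT}).
\end{enumerate}

The original proof, which is the only one we know of, starts from a list of properties of the functions in $T_X$ and a second formula for $\delta_T$. It then gives three separate arguments. Injective diversities are shown to be hyperconvex by constructing a one-point extension. The converse is proved by extending maps transfinitely, one point at a time. Finally, $T_X$ is shown to be hyperconvex with the help of a family of auxiliary set functions and a subadditivity lemma for them.

We replace these three arguments by one. Given a second diversity $(Y,\rho)$, consider the following version of \eqref{eq:intro1} with a parameter $y\in Y$:
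\begin{equation}\label{eq:intro2}
\delta(A_1\cup\dots\cup A_n)\le\rho(\{y_1,\dots,y_n\})+u_{y_1}(A_1)+\dots+u_{y_n}(A_n).
\end{equation}
We show that its minimal solutions, with values allowed in $[0,\infty]$, are precisely the non-expansive maps $y\mapsto u_y$ from $Y$ to $T_X$. A map defined on part of $Y$ becomes a solution when we put $u_y=\infty$ elsewhere, and any minimal solution below it is an extension. So $T_X$ is injective, and parts 2 and 3 follow in a few lines.

For metric spaces, Lang \cite{Lang} also proves directly that the tight span is injective. He uses a retraction of Dress \cite{Dress}, obtained by repeatedly averaging $f$ with $f^*(x)=\sup_z\{d(x,z)-f(z)\}$. This averaging fails when the inequalities have more than two terms. For example, let $|X|=3$, and let $\delta(A)=|A|-1$ and $f(A)=|A|$ for non-empty $A$. The analogue of $f^*$ vanishes on singletons, so the average violates \eqref{eq:intro1} for the three singletons. Bryant, Huber, Moulton and Spillner \cite{BHMS} prove hyperconvexity for tight spans of distance spaces and embed the diversity tight span in one of these, but their embedding is in general not onto.

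Several of our ingredients are borrowed. Lemma~\ref{lem:minimal} is the usual pair of facts about minimal functions (compare \cite{Dress,BHMS} and \cite[Theorem 2.3]{BT}), applied to the larger system \eqref{eq:intro2}. The computations in Theorems~\ref{thm:diversity} and~\ref{thm:envelope} are shortened forms of computations in \cite[Section 2]{BT}. Taking a minimal object and finding that it has more structure than was asked of it is the strategy of the proof of the Hahn--Banach theorem by minimal sublinear functionals \cite{Simons}. Recognising an injective object by retracting its envelope onto it is also standard; see \cite{BB,Fujii}. What we have not found elsewhere is Theorem~\ref{thm:maps} and its use to extend maps. The only outside result that the proofs rely on is Zorn's lemma.

Section~\ref{sec:span} introduces the system \eqref{eq:intro2} and proves part 1. Section~\ref{sec:envelope} identifies the minimal solutions and deduces parts 2--4.

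\section{Minimal solutions and the tight span}\label{sec:span}

We first record two consequences of the axioms. Taking $C=\emptyset$ and $B=\{b\}$ in (D2) gives $\delta(A)\le\delta(A\cup\{b\})$, so every diversity is monotone. For $c\in C$, taking $B=\{c\}$ gives $\delta(C\cup A)\le\delta(C)+\delta(A\cup\{c\})$. By induction,
\begin{equation}\label{eq:star}
\delta(C\cup A_1\cup\dots\cup A_n)\le\delta(C)+\sum_{i=1}^n\delta(A_i\cup\{c_i\})
\qquad(c_1,\dots,c_n\in C).
\end{equation}

A map $\phi$ from a diversity $(Y,\rho)$ to a diversity $(Z,\sigma)$ is \emph{non-expansive} if $\sigma(\phi(G))\le\rho(G)$ for all $G\in\Pf(Y)$. It is an \emph{embedding} if equality always holds, in which case it is one-to-one by (D1). An \emph{isomorphism} is an embedding that is onto. We write $\preceq$ for the pointwise order on functions, and fix a diversity $(X,\delta)$ from now on.

\begin{defn}[\cite{BT}]\label{def:span}
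\begin{enumerate}
\item $P_X$ is the set of $f\colon\Pf(X)\to\R$ such that $f(\emptyset)=0$ and $\delta(\bigcup_{A\in\sA}A)\le\sum_{A\in\sA}f(A)$ for every finite $\sA\subseteq\Pf(X)$. The \emph{tight span} $T_X$ is the set of $\preceq$-minimal elements of $P_X$.
\item We put $\delta_T(\emptyset)=0$ and, for non-empty finite $F\subseteq T_X$,
\[
\delta_T(F)=\sup\Big\{\delta\Big(\bigcup_{A\in\sA}A\Big)-\sum_{A\in\sA}\min_{f\in F}f(A)\;:\;\sA\subseteq\Pf(X)\text{ finite}\Big\}.
\]
\item For $x\in X$, $\kappa(x)$ is the function $h_x(A)=\delta(A\cup\{x\})$.
\end{enumerate}
\end{defn}

Members of $P_X$ are non-negative, as the choice $\sA=\{A\}$ shows. The next definition gives a compact notation for \eqref{eq:intro2}.

\begin{defn}
\begin{enumerate}
\item A \emph{list over} a set $G$ is a finite, possibly empty, sequence $S=((y_1,A_1),\dots,(y_n,A_n))$ with $y_i\in G$ and $A_i\in\Pf(X)$. We write $X_S=A_1\cup\dots\cup A_n$ and $Y_S=\{y_1,\dots,y_n\}$.
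\item Let $(Y,\rho)$ be a diversity and let $u=(u_y)_{y\in Y}$ be a family of functions $\Pf(X)\to[0,\infty]$. Put $u(S)=\sum_i u_{y_i}(A_i)$. We call $u$ a \emph{solution} over $(Y,\rho)$ if
\begin{equation}\label{eq:system}
\delta(X_S)\le\rho(Y_S)+u(S)\qquad\text{for every list $S$ over $Y$.}
\end{equation}
Solutions are ordered pointwise.
\end{enumerate}
\end{defn}

Since all values are non-negative, allowing repetitions in a list imposes no further condition. Thus, when $Y$ is a single point, $P_X$ is the set of finite-valued solutions that vanish at $\emptyset$. Any solution below a member of $P_X$ is again in $P_X$, so the members of $T_X$ are minimal solutions over a point.

A list $S=((f_1,A_1),\dots,(f_n,A_n))$ over $T_X$ has \emph{weight} $w(S)=\sum_i f_i(A_i)$. For given sets $A_i$, the lightest list over $F$ has no repeated set and pairs each set with a minimising $f\in F$. Hence, for every finite $F\subseteq T_X$,
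\begin{equation}\label{eq:deltaT}
\delta_T(F)=\sup\{\delta(X_S)-w(S): S\text{ a list over }F\}.
\end{equation}

As in the metric case, minimal solutions exist, and none of their values can be lowered.

\begin{lem}\label{lem:minimal}
Let $(Y,\rho)$ be a diversity.
\begin{enumerate}
\item Below every solution over $(Y,\rho)$ there is a minimal one.
\item Let $u$ be a minimal solution, let $y\in Y$, and put $c(S)=\rho(Y_S\cup\{y\})+u(S)$. Then, for all $A\in\Pf(X)$,
\begin{equation}\label{eq:tight}
u_y(A)=\sup\{\delta(A\cup X_S)-c(S): S\text{ a list over }Y,\ c(S)<\infty\}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{pf}
1. Each inequality in \eqref{eq:system} involves finitely many values of $u$, so the pointwise infimum of a non-empty chain of solutions is a solution. Now apply Zorn's lemma.

2. Let $t$ be the supremum. The empty list shows that $t\ge0$, and appending $(y,A)$ to $S$ in \eqref{eq:system} shows that $t\le u_y(A)$. Obtain $v$ from $u$ by changing the single value $u_y(A)$ to $t$. This affects only the lists $S'$ that contain $(y,A)$. If $S$ is what remains of such a list when all copies of $(y,A)$ are deleted, then
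\[
\delta(X_{S'})=\delta(A\cup X_S)\le t+c(S)\le\rho(Y_{S'})+v(S').
\]
So $v$ is a solution, and $v=u$ by minimality.
\end{pf}

Taking $Y$ to be a point, we obtain for every $f\in T_X$
\begin{equation}\label{eq:tightpoint}
f(A)=\sup\{\delta(A\cup X_S)-w(S): S\text{ a list over }\{f\}\}.
\end{equation}

\begin{thm}\label{thm:diversity}
\begin{enumerate}
\item The map $\kappa$ takes values in $T_X$, and for all $A\in\Pf(X)$ and $f\in T_X$,
\begin{equation}\label{eq:kappa}
\delta_T(\kappa(A))=\delta(A),\qquad \delta_T(\kappa(A)\cup\{f\})=f(A).
\end{equation}
\item $(T_X,\delta_T)$ is a diversity, and so $\kappa$ is an embedding.
\end{enumerate}
\end{thm}
\begin{pf}
1. By \eqref{eq:star} with $C=\{x\}$ we have $h_x\in P_X$. If $g\in P_X$ and $g\preceq h_x$, then $g(\{x\})=0$, so $h_x(A)\le g(A)+g(\{x\})=g(A)$. Thus $h_x\in T_X$.

Both identities in \eqref{eq:kappa} are cases of
\[
\delta_T(\kappa(A)\cup F)=\sup\{\delta(A\cup X_S)-w(S): S\text{ a list over }F\},
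\]
namely $F=\emptyset$ and, by \eqref{eq:tightpoint}, $F=\{f\}$. To prove ``$\ge$'', append to $S$ the entries $(h_a,\{a\})$ for $a\in A$, which have weight zero. To prove ``$\le$'', split a list over $\kappa(A)\cup F$ into a list $S$ over $F$ and entries $(h_{a_i},B_i)$ with $a_i\in A$. Then \eqref{eq:star} with $C=A\cup X_S$ gives
\[
\delta\Big(X_S\cup\bigcup_iB_i\Big)-\sum_ih_{a_i}(B_i)\le\delta(A\cup X_S).
\]

2. By \eqref{eq:deltaT}, $\delta_T$ is monotone and takes values in $[0,\infty]$. Let $S$ be a list over $F$ and let $h\in T_X$. Concatenating $S$ with any list $S'$ over $\{h\}$ shows that $\delta(X_S\cup X_{S'})-w(S')\le\delta_T(F\cup\{h\})+w(S)$. By \eqref{eq:tightpoint},
\begin{equation}\label{eq:lipschitz}
h(X_S)\le\delta_T(F\cup\{h\})+w(S).
\end{equation}

For (D1), the definition of $P_X$ gives $\delta_T(F)=0$ when $|F|\le1$. Conversely, if $\delta_T(F)=0$ and $f,h\in F$, then \eqref{eq:lipschitz} for the lists $((f,A))$ gives $h\preceq f$, so $h=f$.

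For (D2), let $F,G,H\in\Pf(T_X)$ and $h\in H$. A list over $F\cup G$ splits into a list $S$ over $F$ and a list $S'$ over $G$, and by \eqref{eq:lipschitz},
\begin{align*}
\delta(X_S\cup X_{S'})&\le h(X_S)+h(X_{S'})\\
&\le\delta_T(F\cup H)+\delta_T(H\cup G)+w(S)+w(S').
\end{align*}
Hence $\delta_T(F\cup G)\le\delta_T(F\cup H)+\delta_T(H\cup G)$.

Finally, $\delta_T$ is finite. If $X$ is empty then $T_X$ is a single point. Otherwise, for any $x\in X$, (D2) and \eqref{eq:kappa} give $\delta_T(F)\le\sum_{f\in F}\delta_T(\{h_x,f\})=\sum_{f\in F}f(\{x\})$.
\end{pf}

\section{Injectivity, hyperconvexity and the envelope}\label{sec:envelope}

The two properties to be compared are the following.

\begin{defn}[\cite{BT}]
\begin{enumerate}
\item $(X,\delta)$ is \emph{injective} if, for every embedding of diversities $\pi\colon Y_1\to Y_2$ and every non-expansive $\phi\colon Y_1\to X$, some non-expansive $\psi\colon Y_2\to X$ satisfies $\psi\circ\pi=\phi$.
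\item $(X,\delta)$ is \emph{hyperconvex} if, whenever $r\colon\Pf(X)\to\R$ satisfies $\delta(\bigcup_{A\in\sA}A)\le\sum_{A\in\sA}r(A)$ for all finite $\sA\subseteq\Pf(X)$, some $z\in X$ satisfies $\delta(A\cup\{z\})\le r(A)$ for all $A\in\Pf(X)$.
\end{enumerate}
\end{defn}

The next theorem is the main step. It says that a solution which is minimal as a whole is minimal at each $y$ separately.

\begin{thm}\label{thm:maps}
Let $(Y,\rho)$ be a diversity. A family $u$ is a minimal solution over $(Y,\rho)$ if and only if $y\mapsto u_y$ is a non-expansive map from $(Y,\rho)$ to $(T_X,\delta_T)$.
\end{thm}
\begin{pf}
Suppose first that every $u_y$ lies in $T_X$. For finite $G\subseteq Y$, \eqref{eq:deltaT} shows that $\delta_T(\{u_y:y\in G\})$ is the supremum of $\delta(X_S)-u(S)$ over the lists $S$ over $G$. As $\rho$ is monotone, $y\mapsto u_y$ is non-expansive exactly when $u$ is a solution. Such a solution is minimal: if $v\preceq u$ is a solution, then the lists over $\{y\}$ show that $v_y\in P_X$, so $v_y=u_y$.

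It remains to prove that $u_y\in T_X$ whenever $u$ is a minimal solution. Fix $y$ and let $c$ be as in Lemma~\ref{lem:minimal}. Apply \eqref{eq:system} to the concatenation of two lists, and then (D2) for $\rho$ with $B=\{y\}$. This gives
\begin{equation}\label{eq:two}
\delta(X_S\cup X_{S'})\le\rho(Y_S\cup Y_{S'})+u(S)+u(S')\le c(S)+c(S').
\end{equation}
By \eqref{eq:tight}, it follows that
\begin{equation}\label{eq:key}
u_y(X_S)\le c(S)\qquad\text{for every list $S$.}
\end{equation}

In particular $u_y(\emptyset)=0$. Next, each $u_y(A)$ is finite. Indeed, if some list $S$ has $X_S\ne\emptyset$ and $c(S)<\infty$, then (D2) and \eqref{eq:two} give $\delta(A\cup X_{S'})\le\delta(A\cup X_S)+c(S)+c(S')$ for every $S'$, so the supremum in \eqref{eq:tight} is finite. If there is no such list, that supremum is $\delta(A)$. The lists over $\{y\}$ now show that $u_y\in P_X$.

Finally, let $g\in P_X$ with $g\preceq u_y$. By \eqref{eq:key}, for all $A$ and $S$,
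\[
\delta(A\cup X_S)\le g(A)+g(X_S)\le g(A)+c(S).
\]
So $u_y(A)\le g(A)$ by \eqref{eq:tight}, and therefore $u_y\in T_X$.
\end{pf}

The analogue of Isbell's extension theorem \cite{Isbell} follows at once.

\begin{thm}\label{thm:injective}
$(T_X,\delta_T)$ is injective.
\end{thm}
\begin{pf}
Let $\pi\colon Y_1\to Y_2$ be an embedding and let $\phi\colon Y_1\to T_X$ be non-expansive. Put $u_{\pi(y)}=\phi(y)$ for $y\in Y_1$, and let $u_z$ be identically $\infty$ for $z\in Y_2\setminus\pi(Y_1)$. Then \eqref{eq:system} holds for lists over $\pi(Y_1)$ by Theorem~\ref{thm:maps}, and for all other lists because $u(S)=\infty$. Choose a minimal solution $v\preceq u$. By Theorem~\ref{thm:maps}, $\psi(z)=v_z$ defines a non-expansive map $Y_2\to T_X$. For $y\in Y_1$ we have $\psi(\pi(y))\preceq\phi(y)$, and as both functions lie in $T_X$ they are equal.
\end{pf}

The analogue of the theorem of Aronszajn and Panitchpakdi \cite{AP} now needs no further construction.

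\begin{cor}\label{cor:equiv}
For any diversity $(X,\delta)$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,\delta)$ is hyperconvex;
\item $\kappa\colon X\to T_X$ is onto;
\item $(X,\delta)$ is isomorphic to $(T_X,\delta_T)$;
\item $(X,\delta)$ is injective.
\end{enumerate}
In particular, every tight span is hyperconvex.
\end{cor}
\begin{pf}
Hyperconvexity says that every finite-valued solution $r$ over a point lies above some $h_z$. Applied to $r\in T_X$, this forces $r=h_z$, so 1 implies 2. Conversely, every such $r$ lies above a member of $T_X$, by Lemma~\ref{lem:minimal} and Theorem~\ref{thm:maps}, so 2 implies 1.

Theorem~\ref{thm:diversity} shows that 2 implies 3, and Theorem~\ref{thm:injective} that 3 implies 4. If 4 holds, there is a non-expansive $\psi\colon T_X\to X$ with $\psi\circ\kappa=\mathrm{id}_X$. Given $f\in T_X$, put $z=\psi(f)$. By \eqref{eq:kappa},
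\[
h_z(A)=\delta\big(\psi(\kappa(A)\cup\{f\})\big)\le\delta_T(\kappa(A)\cup\{f\})=f(A)
\]
for all $A$. Hence $f=h_z$, and 2 holds.

For the last assertion, apply the equivalence to the injective diversity $(T_X,\delta_T)$.
\end{pf}

We finish with the minimality properties that make the tight span the injective envelope. Part 1 below is the statement that $\kappa$ is \emph{essential}.

\begin{thm}\label{thm:envelope}
Let $(Z,\sigma)$ be a diversity.
\begin{enumerate}
\item If $\phi\colon T_X\to Z$ is non-expansive and $\phi\circ\kappa$ is an embedding, then $\phi$ is an embedding.
\item If $(Z,\sigma)$ is injective (equivalently, hyperconvex), then every embedding $\pi\colon X\to Z$ equals $\phi\circ\kappa$ for some embedding $\phi\colon T_X\to Z$.
\item If $\hdelta$ is a diversity on $T_X$ with $\hdelta(\kappa(A)\cup\{f\})=f(A)$ for all $A\in\Pf(X)$ and $f\in T_X$, then $\delta_T\preceq\hdelta$.
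\end{enumerate}
\end{thm}
\begin{pf}
Let $\phi\colon T_X\to Z$ be any map such that $\phi\circ\kappa$ is an embedding and
\begin{equation}\label{eq:hyp}
\sigma\big(\phi(\kappa(A)\cup\{f\})\big)\le f(A)\qquad\text{for all $A\in\Pf(X)$ and $f\in T_X$.}
\end{equation}
If $S=((f_1,A_1),\dots,(f_n,A_n))$ is a list over a finite set $F\subseteq T_X$, then \eqref{eq:star}, applied in $Z$ with $C=\phi(F)$ and $c_i=\phi(f_i)$, gives
\[
\delta(X_S)=\sigma\big(\phi(\kappa(X_S))\big)\le\sigma(\phi(F))+w(S).
\]
Therefore $\delta_T(F)\le\sigma(\phi(F))$. All three parts follow from this inequality.

1. A non-expansive $\phi$ satisfies \eqref{eq:hyp} by \eqref{eq:kappa}, and it satisfies the reverse inequality $\sigma(\phi(F))\le\delta_T(F)$ by definition.

2. Injectivity of $Z$ supplies a non-expansive $\phi$ with $\phi\circ\kappa=\pi$, and part 1 applies.

3. Take $(Z,\sigma)=(T_X,\hdelta)$ and let $\phi$ be the identity. Then \eqref{eq:hyp} holds by assumption, and $\phi\circ\kappa$ is an embedding because $\hdelta(\kappa(A))=h_a(A)=\delta(A)$ for any $a\in A$.
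\end{pf}

Part 1 also gives minimality in Isbell's sense. Suppose that $\kappa(X)\subseteq Z\subseteq T_X$ and that $Z$, with the restriction of $\delta_T$, is injective. The identity of $Z$ extends to a non-expansive retraction of $T_X$ onto $Z$. This retraction is one-to-one by part 1, so $Z=T_X$.

\end{document}
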